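\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{{\sc Fact}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\U{{\sf U}}
\def\PU{{\sf PU}}
\def\SL{{\sf SL}}
\def\GL{{\sf GL}}
\def\Iso{{\sf Iso}}
\def\Hom{{\sf Hom}}
\def\tr{{\sf tr}}
\def\ad{{\rm ad}}
\def\Ad{{\rm Ad}}
\def\g{\mathfrak{g}}
\def\lie{\mathfrak{l}}
\def\s{\mathfrak{s}}
\def\fsl{\mathfrak{sl}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Compact Hermite-Lorentz manifolds]{On the isometries of compact Hermite-Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
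\maketitle

\begin{abstract}
We prove that an isometry of positive entropy of a smooth compact Hermite-Lorentz manifold is partially hyperbolic and algebraic, and we describe the underlying manifold. In the K\"ahler-Lorentz case the metric is given by an explicit formula. Every non-amenable isometry group contains such an isometry.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Hermite-Lorentz manifolds}
Let $(M,J)$ be an almost complex manifold of complex dimension $n+1\geq 2$. A $J$-invariant pseudo-Riemannian metric $g$ is {\bf Hermite-Lorentz} if its Hermitian form $\la\,,\ra$ has exactly one negative sign. It is {\bf K\"ahler-Lorentz} if moreover $J$ is integrable and the fundamental form $\omega$ is closed. An isometry is always required to preserve both $g$ and $J$.

\subsubsection*{From homogeneous to compact spaces}
Ben Ahmed and Zeghib \cite{BZ} proposed to study non-proper isometric actions in this geometry, as the first step beyond the Lorentz case. They treated transitive actions in complex dimension $>3$. If the isotropy is irreducible, the space is symmetric. The same holds for a non-proper action of a simple group with finite center, with the exception of $\SL_2(\R)$, $\SL_2(\C)$ and $\SL_3(\R)$. The later works \cite{KGZ,BGZ} also deal with homogeneous spaces.

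The question behind these works is an instance of Gromov's vague conjecture \cite{DG}, as is explained in \cite[\S 1.1]{BGZ}: {\it which compact manifolds have a non-compact isometry group?} We answer it, with no homogeneity assumption, when some isometry has positive entropy, and when the group is non-amenable. We begin with the manifolds that appear in the answer.

\subsection{Examples}

\subsubsection{Quotients of semi-simple groups}\label{ex.ss}
Let $L$ be $\SL_2(\C)$, $\SL_2(\R)^2$ or $\SL_3(\R)$. Its Lie algebra has a grading $\lie_{-1}\oplus\lie_0\oplus\lie_1$, defined by an element $A$, with $\dim_\R\lie_{\pm1}=2$ and $\dim_\R \lie_0$ even. Choose a Hermite-Lorentz structure on it for which $\lie_{\pm1}$ are lightlike complex lines orthogonal to $\lie_0$. If $\Gamma$ is a cocompact lattice, right multiplication by $\exp tA$ is an isometric flow of positive entropy on $\Gamma\backslash L$. The group $\SL_2(\R)$ occurs in a similar way on $\Gamma\backslash\SL_2(\R)\times\mathbb T^2\times\mathbb S^1$, if a diagonal element is combined with a toral automorphism having the same expansion.

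\subsubsection{Kuga-Calabi spaces}\label{ex.KC}
Let $V=V^+\oplus V^-$ be a sum of two real planes, and let $(F,J_F,\omega_F)$ be a complete simply connected K\"ahler manifold, possibly a point. Suppose that to each $y\in F$ are smoothly attached a complex structure $j_y$ on $V$ preserving $V^\pm$, and a $j_y$-invariant symplectic form $\mu_y$ on $V$ for which $V^\pm$ are Lagrangian. Assume that:
\begin{enumerate}
\item the $(-i)$-eigenspace of $j_y$ depends holomorphically on $y$;
\item for $u,u'\in V$, the vector field $Z_{u,u'}$ on $F$ defined by $\omega_F(Z_{u,u'},\cdot)=d\mu(u,u')$ is a Killing field, and it preserves the maps $j$ and $\mu$.
\end{enumerate}
These fields span an abelian algebra $\mathfrak z$. Let $L$ be the simply connected group whose Lie algebra is $V\oplus\mathfrak z$, with $\mathfrak z$ central and $[u,u']=Z_{u,u'}$. It acts on $V\times F$, an element $u\in V$ acting by
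$$(v,y)\mapsto \big(u+v,\ \exp(\tfrac12 Z_{u,v})\,y\big).$$
There is a unique $L$-invariant pair $(J,\omega)$ equal to $(j_y\oplus J_F,\mu_y\oplus\omega_F)$ at each point $(0,y)$. We check in \S\ref{model} that it is K\"ahler-Lorentz, and that
\begin{equation}\label{KC}
\omega=\omega_F+\tfrac12\,d\big(\mu_y(v,dv)\big).
\end{equation}
We call this a {\bf Kuga-Calabi space}: the variation of $j$ is that of Kuga's families of abelian varieties \cite{Kuga}, and the variation of $\mu$ is that of Calabi's ansatz \cite{Cal}. An isometry is called {\bf affine} if it is the product of an element of $L$ and a map $(v,y)\mapsto(cv,\varphi(y))$, with $c\in\GL(V^+)\times\GL(V^-)$ and $\varphi\in\Iso(F)$.

\subsubsection{Compact quotients}
Each of the following has an affine isometry of positive entropy.

$\bullet$ {\it Tori.} Here $F$ is a point, $M=\C^{1,1}/\Z[i]^2$, and $V^\pm$ are the eigenlines of a hyperbolic element of $\U(1,1;\Z[i])$.

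$\bullet$ {\it Projective bundles over tori.} Keep the same $V$ and $j$. Take $F=\PP^1(\C)$ and $\mu=r\mu_0$, where $\mu_0$ is the form of $\C^{1,1}$ and $r>0$ is a Hamiltonian of a rotation. Scale $r$ so that $\exp(\frac12Z_{u,u'})$ is trivial for $u,u'\in\Z[i]^2$, and divide by $\Z[i]^2$.

$\bullet$ {\it Kuga threefolds.} Let $V$ be the space of real $2\times2$ matrices, $V^\pm$ its two columns, and $\mu(v,w)=\det(v^+,w^-)+\det(v^-,w^+)$. Let $F$ be the hyperbolic plane of positive complex structures on $\R^2$, acting on $V$ on the left. Let $\mathcal O\subset V$ be an order of an indefinite rational quaternion division algebra, embedded so that some hyperbolic unit $u$ of norm one is diagonal. Let $\Gamma$ be torsion free and of finite index in the norm one units. Right multiplication by $u$ is an isometry of $(\mathcal O\rtimes\Gamma)\backslash(V\times F)$.

\section{Results}

\subsubsection{Convention}
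From now on $(M,J,g)$ is a compact connected Hermite-Lorentz manifold of class $C^\infty$, and $G=\Iso(M,J,g)$. The structure $J$ need not be integrable, except in Theorem \ref{kahler}.

\subsection{Positive entropy vs algebraicity}
The first theorem shows that one isometry, with exponential growth somewhere, determines the structure of the whole manifold.

\begin{theorem}\label{main}
Let $f\in G$ have positive topological entropy, or merely suppose that $\sup_x\|D_xf^k\|$ grows exponentially with $k$. Then:
\begin{enumerate}
\item There is an $f$-invariant $C^\infty$ splitting $TM=\xi^+\oplus S\oplus\xi^-$, where $\xi^\pm$ are lightlike complex lines and $S$ is their positive definite orthogonal. The map $f$ uniformly expands $\xi^+$ and uniformly contracts $\xi^-$.
\item Let $\G$ be the Lie group of isometries of $\tilde M$ which preserve $\xi^+$ and $\xi^-$. The lifts of the powers of $f$ form a cocompact lattice in $\G$. The $\G$-orbits define a partition of $M$ into compact submanifolds $\pi_1(M)\backslash\G/\G_x$, whose tangent spaces contain $\xi^+\oplus\xi^-$, and on which $f$ is induced by a left translation.
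\item The Lie algebra of $\G$ has a graded ideal $\lie=\lie_{-1}\oplus\lie_0\oplus\lie_1$, with $\dim_\R\lie_{\pm1}=2$ and $\lie_0=[\lie_1,\lie_{-1}]$, such that
$$\tilde M=L\times_{L_0}F.$$
Here $L$ is the simply connected group of $\lie$, $L_0$ is the connected subgroup of $\lie_0$, and $F$ is a leaf of $S$, which is a complete almost Hermitian manifold.
\item The Levi factor of $\lie$ is trivial, or is one of $\fsl_2(\R)$, $\fsl_2(\R)^2$, $\fsl_2(\C)$, $\fsl_3(\R)$.
\end{enumerate}
\end{theorem}

All the algebras in (4) occur, by \S\ref{ex.ss}. Thus the three simple groups left aside in \cite{BZ} are exactly those which produce entropy on compact manifolds.

\subsection{The K\"ahler-Lorentz case}

\begin{theorem}\label{kahler}
Let $M$ be a compact K\"ahler-Lorentz manifold with an isometry $f$ as in Theorem \ref{main}. Then $\tilde M$ is a Kuga-Calabi space, on which $\pi_1(M)$ and the lifts of $f$ act by affine isometries.
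\end{theorem}

\subsection{Isometry groups}
The next statement concerns the full Lie group $G$, which may be discrete.

\begin{theorem}\label{groups}
If $G$ is not amenable, then it contains an element of positive entropy, so that $M$ is described by the theorems above. Moreover there is a homomorphism $G\to\PU(1,k)$, for some $1\leq k\leq n$, with compact kernel and closed image.
\end{theorem}

\begin{corollary}\label{finite}
If $\pi_1(M)$ is finite, then $G$ is amenable and all its elements have zero entropy.
\end{corollary}

\subsection{Some comments}

\subsubsection{Earlier work}
For compact Hermite-Lorentz manifolds, the closest results are those of Baues, Globke and Zeghib \cite{BGZ}, which hold in any signature but assume a transitive action.

More is known for real Lorentz manifolds. The Lie algebra of the isometry group was determined in \cite{AS,Ze1}, and Zeghib \cite{Ze2} attached Lipschitz lightlike foliations to divergent sequences of isometries. Frances classified the 3-dimensional manifolds with non-compact isometry group \cite{Fr1}. In \cite{Fr2} he described the groups containing a closed subgroup of exponential growth, by means of one invariant locally homogeneous submanifold. The last assertion of Theorem \ref{groups} is a counterpart of that result. Theorem \ref{main} applies to a cyclic group, and describes all of $M$.

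The dynamical rigidity theorems of \cite{BL,Gh,BX,XZ} start from a uniformly hyperbolic or partially hyperbolic map, with further hypotheses on its invariant foliations or on the dimension. Here uniformity and smoothness are conclusions.

\subsubsection{Zero entropy}
We do not classify the non-compact groups all of whose elements have zero entropy. The next example shows that they occur in Corollary \ref{finite}. So D'Ambra's compactness theorem for simply connected analytic Lorentz manifolds \cite{DA} does not extend to our setting, even with $J$ integrable. The construction combines a shear along a torus fibration, as in her example of higher signature, with Calabi-Eckmann and twistor complex structures.

\begin{example}
Let $J_\zeta$, $\zeta\in\mathbb S^2=\PP^1(\C)$, be the quaternionic complex structures of $\R^4$, and $W_\zeta\subset\C^4$ their $(-i)$-eigenspaces. Divide $(\C^2\setminus0)^4\times\PP^1(\C)$ by the holomorphic family of subgroups $\exp(iW_\zeta)\subset(\C^*)^4$. This gives a complex structure on $M=(\mathbb S^3)^4\times\mathbb S^2$. For $0\neq a\in\R^4$, the holomorphic action of $(\C^*)^4$ contains the flow $(y,\zeta)\mapsto(\exp(itJ_\zeta a)y,\zeta)$. Put $\nu(\dot\zeta)=J_{\dot\zeta}a$. There is a complex splitting
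$$TM=\mathcal H\oplus{\sf Span}(a,J_\zeta a)\oplus\nu(T\mathbb S^2)\oplus T\mathbb S^2,$$
where $\mathcal H$ is the sum of the four contact planes. The flow is isometric on the first three summands, and maps $\dot\zeta$ to $\dot\zeta+t\nu(\dot\zeta)$. Use the round metric on the first two summands, and the quadratic form $\nu(\zeta')+\dot\zeta\mapsto{\rm area}(\zeta',\dot\zeta)$ on the last two. This is an invariant analytic Hermite-Lorentz metric, and the flow has unbounded derivative.
\end{example}

\subsection{About the proof}

\subsubsection{}
As in \cite{DG,Ze2}, divergent sequences of $G$ give Lipschitz fields of lightlike lines (\S\ref{prep}). Two of them split the tangent bundle over an open set $U$, on which we have a priori no uniform control. In \S\ref{pairs} we show that the splitting is smooth, by a Hopf-type argument and the Codazzi equation. We then show that $U$ carries a natural complete Riemannian metric. This step is inspired by Carri\`ere's degenerating ellipsoids \cite{Car}. Completeness yields a large isometry group of $\tilde U$, in the spirit of \cite{BL}.

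\subsubsection{}
The main difficulty is then to prove that $U=M$, that is, to exclude cusps (\S\ref{proof1}). The expansion of $f$ tends to zero at the boundary of $U$. We show that such a slowing down is impossible on the quotient of a Lie group by a lattice.

\subsubsection{}
In the K\"ahler case, two applications of Stokes' formula eliminate the Levi factor (\S\ref{proof2}). For Theorem \ref{groups} we select limit fields of least energy, and show that they carry a convergence action (\S\ref{proof3}).

\section{Some preparatory facts}\label{prep}

Lines are complex lines, and $\la\,,\ra$ is linear in its first argument. The letter $C$ stands for various constants. If $\nabla^g$ is the Levi-Civita connection, then $\nabla=\nabla^g-\frac12J\nabla^gJ$ is $G$-invariant and preserves $g$ and $J$. We denote its torsion by $\T$ and its curvature by $R$. Geodesics are those of $\nabla$. The group $G$ preserves the volume, and acts freely and properly on the unitary frame bundle \cite{Kob}.

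\subsection{Limit fields}
The timelike lines of $T_xM$ form a complex hyperbolic space, whose boundary consists of the lightlike lines. A timelike line $e$ with unit vector $\tau$ defines a positive norm
$$|y|_e^2=\la y,y\ra+2|\la y,\tau\ra|^2.$$
One has $|\la y,y\ra|\leq|y|_e^2$, with equality on $e$ and on $e^\perp$.

Fix a smooth field $\sigma$ of timelike lines, with local unit section $\tau$, and put $\sigma_f=f_*\sigma$ for $f\in G$. By compactness of $M$, all the fields $e=\sigma_f$ satisfy, with the same constant,
\begin{equation}\label{unif}
|\nabla_ye|\leq C|y|_e,\qquad |R|_e+|\T|_e\leq C,\qquad \exp y\text{ is defined if }|y|_e\leq 1/C.
\end{equation}
Here $|\nabla_ye|$ is the length of the $e^\perp$-component of the derivative of a unit section of $e$.

\begin{fact}\label{lipschitz}
The sections $\sigma_f$ of $\PP(TM)$ are uniformly Lipschitz. If $f_k\to\infty$ and $\sigma_{f_k}\to\xi$, then $\xi$ is lightlike. For a Lipschitz section $Y$ of $\xi$, and almost everywhere along any Lipschitz curve with velocity $y$,
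\begin{equation}\label{limit}
\nabla_yY\in\xi^\perp,\qquad \la\nabla_yY,\nabla_yY\ra\leq C|\la y,Y\ra|^2.
\end{equation}
\end{fact}

\begin{proof}
Span $\sigma_f$ by the {\it normalized} section $Y_f\in\tau+\sigma^\perp$, and let $\varepsilon_f^2=-\la Y_f,Y_f\ra\leq1$. Write $\nabla_yY_f=a(y)Y_f+u(y)$ with $u(y)\in\sigma^\perp$. The form $a=\la Y_f,\nabla\tau\ra$ is bounded. The first inequality of \eqref{unif} gives
$$\la u(y),u(y)\ra+\varepsilon_f^{-2}|\la u(y),Y_f\ra|^2\leq C\big(\varepsilon_f^2\la y,y\ra+2|\la y,Y_f\ra|^2\big).$$
So $u$ is bounded too. By properness on frames, $\varepsilon_{f_k}\to0$ uniformly when $f_k\to\infty$. Taking weak limits gives \eqref{limit}.
\end{proof}

For a subgroup $H\subset G$, let $\Lambda_H$ be the compact $H$-invariant set of these limits, with $f_k\in H$. By \eqref{limit} and Gronwall's lemma:
\begin{equation}\label{geod}
\parbox{0.85\linewidth}{\it a geodesic which is orthogonal to $\xi\in\Lambda_G$ at one point is orthogonal to it everywhere, and $\xi$ is parallel along it.}
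\end{equation}
Also by \eqref{limit}, the derivative of $\xi$ is a bounded measurable section $\beta^\xi$ of
$$E_\xi=\Hom_\R\big(TM/\xi^\perp,\Hom_\C(\xi,\xi^\perp/\xi)\big).$$
This bundle has a canonical norm: $|\beta|^2=|\beta_yY|^2+|\beta_{Jy}Y|^2$, where $|\la y,Y\ra|=1$. By means of $\sigma$, we can identify $\beta^\xi$ isometrically with the form $u$ of the proof above, which lives in a bundle independent of $\xi$. We call $\xi\in\Lambda_H$ {\bf tame} if $\{\beta^{f\xi}:f\in H\}$ is relatively compact in $L^2$.

\subsection{Invariant tensors}
Let $\xi^+,\xi^-\in\Lambda_G$ be distinct at $x$. Then $T_xM=\xi^+\oplus S\oplus\xi^-$, where $S=(\xi^+\oplus\xi^-)^\perp$. Let $A$ be the endomorphism equal to $1,0,-1$ on these summands. Its eigenvalues on tensors are called {\bf weights}. The {\bf axis} is the geodesic of the complex hyperbolic space with endpoints $\xi^\pm(x)$. The group $\exp tA$ translates along it.

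\begin{fact}\label{weight}
A continuous $G$-invariant tensor $\kappa$ has weight zero at $x$, and $|\kappa|_e\leq\sup_M|\kappa|_\sigma$ for every $e$ on the axis.
\end{fact}

\begin{proof}
Along any geodesic, $e\mapsto|\kappa|_e^2$ has the form $\sum_w c_w\exp(2wt)$, where $c_w\geq0$ is the squared norm of a weight component. So this function is convex. It is at most $\sup|\kappa|^2_\sigma$ at the points $\sigma_f(x)$, hence on the segments joining them, hence on the axis. Finally, a bounded sum of this form has only a constant term.
\end{proof}

\subsection{Hyperbolic isometries}
We call $f\in G$ {\bf hyperbolic} if $\Lambda_{\la f\ra}$ has at least two elements. In this case $\la f\ra$ is not relatively compact, so it is infinite and discrete.

\begin{fact}\label{hyp}
Every element of $\Lambda_{\la f\ra}$ is $f$-invariant, hence tame. An isometry as in Theorem \ref{main} is hyperbolic.
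\end{fact}

\begin{proof}
The hyperbolic distance between $\sigma_{f^k}$ and $\sigma_{f^{k+1}}$ is uniformly bounded, which proves the first assertion. Positive entropy implies exponential growth of the derivative. This in turn gives an invariant measure with a positive Lyapunov exponent \cite{Sch}. At an Oseledets regular point $x$, the lines $\sigma_{f^{k}}(x)$ and $\sigma_{f^{-k}}(x)$ converge to the unstable and stable lines as $k\to+\infty$. These are distinct.
\end{proof}

\section{Pairs of limit fields}\label{pairs}

In this section $\xi^+$ and $\xi^-$ are distinct tame elements of some $\Lambda_H$, and $U$ is a connected component of $\{\xi^+\neq\xi^-\}$.

A frame $(n^+,e_1,\dots,e_{n-1},n^-)$ over $U$ is {\bf adapted} if $n^\pm\in\xi^\pm$, $\la n^+,n^-\ra=1$, and $(e_i)$ is a unitary basis of $S$. These frames form a principal bundle $P$. Its group is $\{a_t\}\times K$, where $a_t=\exp tA$ and $K=\U(1)\times\U(n-1)$.

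Write $\nabla=D+B$, where $D$ is the connection obtained by projecting $\nabla$ on the three summands. By \eqref{limit}, $B_yn^+$ lies in $S$ and depends only on the $\xi^-$-component of $y$, and symmetrically for $n^-$. Since $B_y$ is skew-Hermitian, $B$ is equivalent to the pair $(\beta^{\xi^+},\beta^{\xi^-})$. It has weight zero, and is bounded in all adapted frames. The torsion and curvature of $D$ satisfy
\begin{align}
\T^D(y,z)&=\T(y,z)-B_yz+B_zy,\nonumber\\
R(y,z)&=R^D(y,z)+(D_yB)_z-(D_zB)_y+B_{\T^D(y,z)}+[B_y,B_z].\label{codazzi}
\end{align}
For the moment \eqref{codazzi} holds in the sense of distributions, in a Lipschitz adapted frame.

\subsection{Regularity}

\begin{fact}\label{hopf}
On $U$, $\beta^{\xi^+}$ is $D$-parallel along $\xi^-$, and $\beta^{\xi^-}$ is $D$-parallel along $\xi^+$.
\end{fact}

\begin{proof}
Put $\xi=\xi^+$, with normalized section $Y$. Choose $f_k\in H$ such that $\sigma_k=\sigma_{f_k^{-1}}$ tends to $\xi^-$. Let $Y_k$ and $\varepsilon_k$ be attached to $\sigma_k$ as in Fact \ref{lipschitz}. Fix a smooth complex function $\chi$ with small support in $U$.

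The flows $\varphi_k^t$ of $\chi Y_k$ converge uniformly to the flow $\varphi^t$ of a section of $\xi^-$. For $|t|\leq1$, their Jacobians are bounded above and below. The flows $\psi_k^t=f_k\varphi_k^tf_k^{-1}$ satisfy the same Jacobian bounds, and their speed for $|\cdot|_\sigma$ is $O(\sup\varepsilon_k)$.

Let $\eta_k$ be the reflection of $\xi$ in $\sigma_k$. It is the lightlike line spanned by
$$Y_k+\frac{\varepsilon_k^2}{2\la Y,Y_k\ra}\,Y.$$
The pair $(\xi,\eta_k)$ defines a splitting of $TM$, hence a metric connection on $E_\xi$. Let $\Pi_k^t$ be its parallel transport along $\varphi^t_k$. The image pair $(f_k\xi,f_k\eta_k)$ is symmetric with respect to $\sigma$, so its splitting is uniformly Lipschitz. Its parallel transport along $\psi_k^t$ therefore tends uniformly to the identity.

The sections $\beta^{f_k\xi}$ lie in a compact subset of $L^2$, and $\psi_k^t$ tends to the identity with bounded Jacobians. So $\beta^{f_k\xi}\circ\psi_k^t$ differs from the parallel transport of $\beta^{f_k\xi}$ by a term tending to zero in $L^2$. Pulling back by $f_k$, we get
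$$\|\beta^\xi\circ\varphi_k^t-\Pi_k^t\beta^\xi\|_{L^2}\to0.$$
On the support of $\chi$, the fields $\eta_k$ converge to $\xi^-$ with bounded Lipschitz constants. Hence the coefficients of the linear equations defining $\Pi_k^t$ converge weakly, and $\Pi_k^t$ converges to the $D$-parallel transport $\Pi^t$. Also $\beta^\xi\circ\varphi_k^t\to\beta^\xi\circ\varphi^t$ in $L^2$. Thus $\beta^\xi\circ\varphi^t=\Pi^t\beta^\xi$.
\end{proof}

\begin{proposition}\label{smooth}
The splitting is $C^\infty$ on $U$. The tensors $B$, $\T^D$, $R^D$ and all their $D$-derivatives have weight zero.
\end{proposition}

\begin{proof}
Take $y\in\xi^+\oplus S$ and $z\in\xi^-$. Apply \eqref{codazzi} to $n^+$ and project on $S$. The terms $R^D(y,z)$ and $(D_zB)_y$ contribute nothing. So $D_y\beta^{\xi^+}$ is a polynomial in $B$, $R$, $\T$. Fact \ref{hopf} gives the remaining derivatives of $\beta^{\xi^+}$, and the same applies to $\beta^{\xi^-}$. Hence $B$ is locally Lipschitz, and $(A,B)$ solves a system
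$$\nabla A=[B,A],\qquad \nabla B=\mathcal P(A,B,R,\T),$$
where $\mathcal P$ is a universal polynomial. Smoothness follows by induction. The tensors obtained from $A$, $B$, $\nabla^jR$, $\nabla^j\T$ by algebraic operations have weight zero, by Fact \ref{weight}. They include $\T^D$ and $R^D$, and their family is stable under $D$.
\end{proof}

\subsection{Completeness}
Call an adapted frame {\bf balanced} if $|\la\tau,n^+\ra|=|\la\tau,n^-\ra|$, and let $\lambda$ be this common value. The balanced frames are unitary for a Riemannian metric $|\cdot|_0$ on $U$. This is the metric $|\cdot|_{\sigma_0}$, where $\sigma_0=\C(n^+-n^-)$ lies on the axis. In any adapted frame,
\begin{equation}\label{norm}
|n^+|_0^2=\frac{|\la\tau,n^+\ra|}{|\la\tau,n^-\ra|}.
\end{equation}
For the normalized sections of $\xi^\pm$ one has $|\la Y^+,Y^-\ra|=\lambda^{-2}$. So $\lambda$ is a proper function on $U$. From $\la\tau,\tau\ra=-1$ one gets $\lambda\leq|\tau|_0\leq2\lambda$, and $|\cdot|_\sigma\leq C\lambda|\cdot|_0$.

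\begin{fact}\label{bounded}
The covariant derivatives of the metric $|\cdot|_0$, and of the section $\sigma$ of $\PP(TU)$, are bounded with respect to $|\cdot|_0$. Moreover $|d\log\lambda(y)|\leq C(|y|_\sigma+|y|_0)$.
\end{fact}

\begin{proof}
Write $\nabla_y\tau=c\tau+w$ with $w\in\sigma_0^\perp$. By \eqref{unif}, $|w|_0^2+|\la w,\tau\ra|^2\leq C|y|^2_\sigma$. In particular $|w|_0\leq C\lambda|y|_0$, which is the assertion about $\sigma$. Since $\tau$ is a unit vector, ${\rm Re}\,c={\rm Re}\la w,\tau\ra=O(|y|_\sigma)$.

Now $D_y\tau=c\tau+w-B_y\tau$. Take a frame which is $D$-parallel along a curve tangent to $y$, and balanced at the point considered. Then both $\la\tau,n^\pm\ra$ have logarithmic derivative $c+O(|y|_0)$. Their quotient controls $|\cdot|_0$ by \eqref{norm}, and their product has modulus $\lambda^2$.
\end{proof}

\begin{proposition}\label{complete}
The Riemannian manifold $(U,|\cdot|_0)$ is complete. The geodesics starting in $U$ and tangent to $\xi^+$ or $\xi^-$ are complete, and remain in $U$ and tangent to $\xi^\pm$.
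\end{proposition}

\begin{proof}
Let $\epsilon$ be small, depending only on the constants above. Suppose that a geodesic $[0,1]\to M$ starts in $U$ with $|\cdot|_0$-speed at most $2\epsilon$. By Fact \ref{bounded}, as long as it stays in $U$, its speed is at most $4\epsilon$ and $\lambda$ is bounded along it. So it stays in $U$.

Fix $x\in U$. For $v\in\xi^+(x)$ we have $|\la v,\tau\ra|\geq\frac12|v|_0|\tau|_0$. Choose $f\in G$ with $\sigma_f(x)$ so close to $\xi^+(x)$ that the same holds on $\sigma_f(x)$, with $\frac14$ instead of $\frac12$. The $|\cdot|_0$-angle between $\sigma_f(x)$ and $\sigma(x)^\perp$ is then bounded below. For $v\in\sigma_f(x)$ and $w\in\sigma(x)^\perp$ with $|v|_0,|w|_0\leq\epsilon$, put
$$\Psi(v,w)=\exp_{\exp v}(w'),\qquad w'=\pi\Pi_vw.$$
Here $\Pi_v$ is the $\nabla$-parallel transport along $\exp tv$, and $\pi$ is the $|\cdot|_0$-orthogonal projection on $\sigma^\perp$. The key point is that
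$$|v|^2_{\sigma_f}=|\la v,v\ra|\leq|v|_0^2\qquad\text{and}\qquad|w'|_\sigma^2=\la w',w'\ra\leq|w'|_0^2.$$
By \eqref{unif}, $\Psi$ is therefore defined on the whole compact product of balls. It takes its values in $U$ by the first paragraph.

The tensors $R$, $\T$ and $\nabla\pi$ are bounded for $|\cdot|_0$, by Facts \ref{weight} and \ref{bounded}. The Jacobi equation then shows that $d\Psi(\dot v,\dot w)$ is the parallel transport of $\dot v+\dot w$, up to an error $C\epsilon(|\dot v|_0+|\dot w|_0)$. So $d\Psi$ is invertible, with uniformly bounded inverse. Every path from $x$ of length at most $r_0=\epsilon/C$ can thus be lifted through $\Psi$. All balls of radius $r_0$ are relatively compact, and $U$ is complete.

In particular, $\exp$ is defined on the $|\cdot|_0$-balls of radius $\epsilon$, with values in $U$. The whole argument applies, with the same constants, when $\sigma$ is replaced by any $\sigma_f$. When $\sigma_f\to\xi^+$, the corresponding norm of $n^+$ tends to zero by \eqref{norm}. So $\exp$ is defined on all of $\xi^+$, and similarly on $\xi^-$. Tangency follows from \eqref{geod}.
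\end{proof}

\subsection{Isometries of the universal cover}\label{cover}
The connection $D$ defines a parallelism on $P$. It consists of the standard horizontal fields $X_y$ and the vertical fields $Z^*$, with
\begin{equation}\label{bracket}
[Z^*,X_y]=X_{Zy},\qquad[X_y,X_z]=-X_{\T^D(y,z)}-R^D(y,z)^*.
\end{equation}
Give degree $\pm1$ to the fields $X_y$ over $\xi^\pm$, and degree $0$ to the fields $X_y$ over $S$ and to the vertical fields. All these fields are complete, by Proposition \ref{complete}; note that $B_yy=0$ for $y\in\xi^\pm$. By Proposition \ref{smooth}, brackets add degrees, and the structure functions are annihilated by $A^*$ and by the fields of degree $\pm1$. In particular $S$ is integrable.

We use the following standard remark: a local diffeomorphism between connected manifolds, which intertwines two parallelisms made of complete fields, is a covering.

Let $\tilde P$ be the pull-back of $P$ to $\tilde U$. Let $\G$ be the group of isometries of $\tilde U$ preserving $\xi^\pm$, and $\g$ its Lie algebra. It acts freely and properly on $\tilde P$.

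\begin{proposition}\label{orbits}
The fields of degree $\pm1$ and the field $A^*$ are tangent to the $\G$-orbits.
\end{proposition}

\begin{proof}
We work first on the universal cover $\hat P$ of $P$. Say that $p\sim p'$ if they are joined by a path whose pieces are tangent to $A^*$, or to the distribution of degree $1$, or to that of degree $-1$. The structure functions agree at equivalent points. The flows of degree $0$ preserve the three distributions, and the flows of degree $\pm1$ preserve each class. So all the flows preserve the relation $\sim$.

Let $O\subset\hat P\times\hat P$ be the orbit of $(p,pa_t)$ under the diagonal flows. It is an immersed submanifold \cite{Sus}, made of equivalent pairs. Hence the diagonal fields span an involutive distribution on $O$, and so they span $TO$. Both projections $O\to\hat P$ are then coverings. Thus $O$ is the graph of an automorphism of the parallelism. This automorphism commutes with the vertical flows, so it comes from an element of $\G$.

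We have shown that $a_t$ preserves each $\G$-orbit in $\tilde P$. The flow of a field $X$ of degree $\pm1$ permutes the orbits. So its commutators with $a_t$ preserve each orbit. These commutators make up the whole flow of $X$.
\end{proof}

The choice of $p\in\tilde P$ identifies $\G$ with its orbit, and $\g$ with the fields of the parallelism tangent to this orbit. So $A^*$ defines an element $A_p\in\g$, and a grading $\g=\lie_{-1}\oplus\g_0\oplus\lie_1$ with $\dim\lie_{\pm1}=2$. The flows of degree $0$ commute with $\G$ and with $a_t$. Hence $A_p$ depends only on the leaf $F$ of $S$ below $p$. Along $F$, the Killing fields of $\g_0$ are tangent to $F$, and those of $\lie_{\pm1}$ span $\xi^\pm$.

The subalgebra $\lie=\lie_{-1}\oplus[\lie_1,\lie_{-1}]\oplus\lie_1$ is an ideal of $\g$. The orbits of $\G^0$ are transverse to $S$, so $\G^0$ is transitive on the leaves. Thus $\lie$ is independent of $F$, and normalized by $\G$.

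\begin{corollary}\label{product}
$\tilde U=L\times_{L_0}F$, and the Levi factor of $\lie$ is as in Theorem \ref{main}(4).
\end{corollary}

\begin{proof}
The group $L_0$ is closed, being the identity component of the fixed group of the grading automorphisms. The map $L\times_{L_0}\tilde P|_F\to\tilde P$ is a local diffeomorphism. The pulled back fields of degree $0$ are complete, since they are tangent to the translates of $\tilde P|_F$. Those of degree $\pm1$ are complete, since they are left invariant on the $L$-orbits. So the map is a covering. Hence so is $L\times_{L_0}F\to\tilde U$, which is therefore a diffeomorphism.

The quotient $\s$ of $\lie$ by its radical is graded, and generated by $\s_{\pm1}$. If $\s\neq0$, the parabolic subalgebra $\s_0\oplus\s_1$ has codimension $1$ or $2$, and contains no non-zero ideal. The list is thus that of the semi-simple algebras acting on curves and surfaces; see \cite[\S6.1]{BZ}.
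\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

By Fact \ref{hyp}, it suffices to treat a hyperbolic isometry $f$. Apply \S\ref{pairs} to two distinct elements $\xi^\pm$ of $\Lambda_{\la f\ra}$. Since the volume is finite, some power of $f$ preserves $U$. We replace $f$ by this power, which does not change $\Lambda_{\la f\ra}$. Our aim is to prove that $U=M$.

\subsection{The expansion}
For $x\in U$, let $\theta_k(x)=\log\|D_xf^k|_{\xi^+}\|_0$, and put $\theta=\theta_1$. The $\theta_k$ are the Birkhoff sums of $\theta$. If $\tau_k$ spans $\sigma_{f^{-k}}(x)$, then \eqref{norm} gives
\begin{equation}\label{theta}
\theta_k(x)=\frac12\log\frac{|\la\tau_k,Y^+\ra|}{|\la\tau_k,Y^-\ra|}.
\end{equation}

\begin{fact}\label{expansion}
The function $\theta$ tends to $0$ at infinity in $U$. After possibly exchanging $\xi^+$ and $\xi^-$, we have $\theta_k\to\pm\infty$ as $k\to\pm\infty$, uniformly on compact subsets of $U$.
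\end{fact}

\begin{proof}
The first assertion follows from \eqref{theta}, since $Y^+=Y^-$ on $\partial U$.

Let $\zeta\in\Lambda_{\la f\ra}$, with section $Y$. Over the invariant open subset of $U$ where $\zeta\notin\{\xi^+,\xi^-\}$, the adapted frames with $|\la Y,n^+\ra|=|\la Y,n^-\ra|$ form an $f$-invariant bundle with compact fibers. By Poincar\'e recurrence and properness on frames, this open set is empty. Since $U$ is connected, $\zeta|_U$ is $\xi^+$ or $\xi^-$.

The uniform distance between $\sigma_{f^k}$ and $\sigma_{f^{k+1}}$ in $\PP(TM)$ tends to zero. So the cluster set of $\sigma_{f^k}$ as $k\to+\infty$ is connected, and likewise as $k\to-\infty$. Hence, up to an exchange, $\sigma_{f^k}\to\xi^\pm$ on $U$ as $k\to\pm\infty$. We conclude by \eqref{theta}.
\end{proof}

\subsection{The lattice}
Let $Q=\la f\ra\backslash P$. By Fact \ref{expansion}, every $f$-orbit in $P$ contains a frame with $|\log|n^+|_0|\leq\sup|\theta|$. So $Q$ has finite volume for the parallelism. Let $\Delta\subset\G$ be the discrete group of all lifts of the powers of $f$. Then $Q=\Delta\backslash\tilde P$ fibers over $\G\backslash\tilde P$, with fiber $\Delta\backslash\G$. By Fubini's theorem, {\it $\Delta$ is a lattice in $\G$}.

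Choose a continuous function $\Phi$ on $P$ with $\Phi\circ f=\Phi+1$. It defines a cocycle $\phi(q,a_t)=\Phi(pa_t)-\Phi(p)$ on $Q$, where $p$ lifts $q$. This cocycle counts the iterations of $f$ needed to produce the expansion $e^t$.

Let $\mathcal C\subset Q$ be compact. We write $O_{\mathcal C}(1)$ for quantities bounded in terms of $\mathcal C$. If $q,qa_t\in\mathcal C$, then $pa_t=f^kp'$ with $p,p'$ in a compact subset of $P$. So $\phi(q,a_t)=k+O_{\mathcal C}(1)$ and $t=\theta_k(x')+O_{\mathcal C}(1)$, where $x'$ is the base point of $p'$. Fact \ref{expansion} gives
\begin{equation}\label{lower}
\phi(q,a_t)\geq-O_{\mathcal C}(1)\qquad\text{if } t\geq0 \text{ and } q,qa_t\in\mathcal C.
\end{equation}

\subsection{A linear bound}
The essential point in the next statement is that $\kappa$ does not depend on $\mathcal C$.

\begin{proposition}\label{linear}
There is $\kappa>0$ such that, for every compact $\mathcal C\subset Q$,
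$$\phi(q,a_t)\leq\kappa t+O_{\mathcal C}(1)\qquad\text{if } t\geq0 \text{ and } q,qa_t\in\mathcal C.$$
\end{proposition}

We use two known results on lattices.

(a) Let $\mathcal R$ be the amenable radical of a connected Lie group. A lattice meets $\mathcal R$ in a cocompact subgroup. It projects to a lattice of the quotient by $\mathcal R$, which is semi-simple, with trivial center and no compact factor. This goes back to Auslander, Wang and Mostow; see \cite{Geng,GS}.

(b) An irreducible lattice in such a semi-simple group of real rank $\geq2$ is undistorted: its word metric is equivalent to the induced Riemannian distance \cite{LMR}. The same then holds for its preimage in any connected cover, because the center of a connected semi-simple group is undistorted.

\begin{proof}
{\it Reduction to one orbit.} Fix $p_0\in\tilde P$. The image $Q_0$ of $\G^0p_0$ in $Q$ is closed, and is the quotient of $\G^0$ by the lattice $\Delta\cap\G^0$. The fields of degree $0$ span the tangent bundle of the connected manifold $\G^0\backslash\tilde P$. So each point of $\mathcal C$ can be moved into $Q_0$ by a bounded number of their flows, in bounded time. These flows commute with $a_t$, and they change $\phi(q,a_t)$ by $O_{\mathcal C}(1)$. We may therefore work in $Q_0$. There $a_t$ is right multiplication by $\exp tA_{p_0}$, and $\Phi$ defines a continuous cocycle $\phi(q,h)$ for all $h\in\G^0$.

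{\it Decomposition.} Let $\mathcal R$ be the amenable radical of $\G^0$. By (a), after passing to a finite cover, there is a proper fibration $Q_0\to Q_1\times Q_2$ whose fibers are the $\mathcal R$-orbits. Here $Q_1$ is a product of lattice quotients of simple groups of real rank one, and $Q_2$ is a product of irreducible lattice quotients of higher rank. Let $Q_*$ be the compact fiber over the base point. We may assume that $\mathcal C$ is the preimage of a product of compact sets.

Since $\ad A_{p_0}$ is diagonalizable, it preserves a Levi subalgebra \cite{Mos}, and it acts there as an inner derivation. Let $\mathcal S_1$ and $\mathcal S_2$ be the factors of the Levi subgroup which correspond to $Q_1$ and $Q_2$. Then
$$a_t=b_tc_tr_t,\qquad b_t\in\mathcal S_1,\quad c_t\in\mathcal S_2,\quad r_t\in\mathcal R,$$
where these are one-parameter groups, $b_t$ is $\R$-split, and $r_t$ centralizes $\mathcal S_1\mathcal S_2$.

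{\it The factors $r_t$ and $c_t$.} Write $q\in\mathcal C$ as $q_*s_1s_2$, with $q_*\in Q_*$ and with $s_i\in\mathcal S_i$ bounded in terms of $\mathcal C$. Since $r_t$ preserves $Q_*$,
$$|\phi(q,r_t)|\leq|\phi(q_*,r_t)|+O_{\mathcal C}(1)\leq Ct+O_{\mathcal C}(1).$$
Here and below, $C$ is independent of $\mathcal C$. Let $\Delta_2\subset\mathcal S_2$ be the preimage of the lattice defining $Q_2$. It is finitely generated and preserves $Q_*$. If $qc_t\in\mathcal C$, then $s_2c_t=\delta s_2'$ with $\delta\in\Delta_2$ and $s_2'$ bounded. By (b), $\delta$ has word length at most $Ct+O_{\mathcal C}(1)$. Hence
$$|\phi(q,c_t)|\leq|\phi(q_*,\delta)|+O_{\mathcal C}(1)\leq Ct+O_{\mathcal C}(1).$$
Consequently, if $q,qa_t\in\mathcal C$, then
\begin{equation}\label{ab}
|\phi(q,a_t)-\phi(q,b_t)|\leq Ct+O_{\mathcal C}(1).
\end{equation}

{\it The factor $b_t$.} Lattices of rank one can be distorted, so here we reverse the trajectory instead. There is $w\in\mathcal S_1$ with $wb_tw^{-1}=b_{-t}$. Put $q'=qb_tw$. Then $q'b_t=qw$, and the cocycle identity gives
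$$\phi(q,b_t)+\phi(q',b_t)=O_{\mathcal C}(1).$$
Both $q'$ and $q'a_t=qc_tr_tw$ lie in $\mathcal Cw$. Applying \eqref{ab} to $q$ and to $q'$, we find
$$\phi(q,a_t)+\phi(q',a_t)\leq2Ct+O_{\mathcal C}(1).$$
The second term is bounded below by \eqref{lower}. This proves the proposition.
\end{proof}

\subsection{End}
Apply Proposition \ref{linear} to balanced frames at $x$ and $f^kx$, with $t=\theta_k(x)$. By Fact \ref{expansion}, $t\geq0$ for large $k$. We get, for every compact $\mathcal C\subset U$,
\begin{equation}\label{final}
k\leq\kappa\,\theta_k(x)+O_{\mathcal C}(1)\qquad\text{if }k\geq0\text{ and } x,f^kx\in\mathcal C.
\end{equation}
The set $\mathcal C_0=\{\theta\geq1/(2\kappa)\}$ is compact. By \eqref{final}, every recurrent orbit meets $\mathcal C_0$. So almost every orbit meets it infinitely often in both directions.

If $x$ and $f^kx$ are consecutive visits, then $\theta_k(x)\leq\sup\theta+k/(2\kappa)$. By \eqref{final} again, $k$ is at most a constant $k_0$. The compact set $\bigcup_{0\leq k\leq k_0}f^k\mathcal C_0$ thus has full measure in $U$, and so it equals $U$. Hence $U=M$.

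Now \eqref{final} says that $\xi^+$ is uniformly expanded. The expansion of $\xi^-$ is the reciprocal one. Together with Proposition \ref{smooth}, this gives (1). The manifold $Q$ is compact, so $\Delta$ is cocompact. The preimage in $\tilde P$ of a $\G$-orbit of $\tilde M$ has the form $\G pK$, by Proposition \ref{orbits}, and is therefore closed. As $\pi_1(M)\subset\G$, we get (2). These statements pass from the power of $f$ to $f$ itself, which preserves $\xi^\pm$. Items (3) and (4) are Corollary \ref{product}. $\Box$

\medskip

We note two consequences. First, by Pesin's entropy formula, {\it every hyperbolic isometry has positive entropy}. Second, $\tilde M$ maps onto $L/L_0$, hence onto the orbit $\Ad(L)A_p$, which contains $A_p+\lie_1$. So $\tilde M$ is not compact, and Corollary \ref{finite} will follow from Theorem \ref{groups}.

\section{Proof of Theorem \ref{kahler}}\label{proof2}

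Here $\nabla$ is the Levi-Civita connection, and $R$ has type $(1,1)$. The main point is to show that $\lie_0$ is central in $\lie$.

\subsection{The brackets}
We complexify, and identify $(TM,J)$ with $T^{1,0}M$. Let $v,w\in T^{1,0}M$ correspond to the vectors $n^+,n^-$ of an adapted frame. Define vectors of $S^{1,0}$ by
$$a=B_vw,\qquad b=B_{\bar v}w,\qquad a'=B_wv,\qquad b'=B_{\bar w}v.$$
As functions on $P$, they are annihilated by the fields of degree $\pm1$. Since $B$ is skew-Hermitian, $B_vs=-\la s,b\ra v$ and $B_{\bar v}s=-\la s,a\ra v$ for $s\in S^{1,0}$. So \eqref{bracket} gives
\begin{equation}\label{sv}
[X_s,X_v]=\la s,b\ra X_v,\qquad[X_s,X_{\bar v}]=\la s,a\ra X_v.
\end{equation}
Each formula has a symmetric one, obtained by exchanging $(v,a,b)$ and $(w,a',b')$.

As $R(v,w)=0$, equation \eqref{codazzi} gives $R^D(v,w)=-[B_v,B_w]$. Therefore
$$E:=[X_v,X_w]=X_{a-a'}+[B_v,B_w]^*.$$
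The operator $[B_v,B_w]$ multiplies $v$ by $-\la a',b\ra$, and $\bar v$ by $-\la a,b'\ra$. Hence
\begin{equation}\label{E}
[E,X_v]=\alpha X_v\ \text{ with }\alpha=\la a-2a',b\ra,\qquad [E,X_{\bar v}]\in-\la a,b'\ra X_{\bar v}+\C X_v.
\end{equation}
Symmetrically, $[E,X_w]=-\alpha'X_w$ with $\alpha'=\la a'-2a,b'\ra$. From $0=[E,E]=(\alpha-\alpha')E$ we get $\alpha=\alpha'$; both vanish if $E=0$.

\subsection{Elimination of the Levi factor}

\begin{fact}\label{not.ss}
$\lie$ is not semi-simple.
\end{fact}

\begin{proof}
Suppose it is. On $\tilde M=L\times_{L_0}F$, the bundle $\xi^+$ is the pull-back of $L\times_{L_0}\lie_1\to L/L_0$. The canonical connection of the symmetric space $L/L_0$ is $\G$-invariant. It induces a connection on the real line bundle $\Lambda_\R^2\xi^+$ over $M$, whose curvature $\Omega$ is an exact 2-form.

For $u^\pm\in\lie_{\pm1}$, $\Omega(u^+,u^-)$ is the trace of $-\ad[u^+,u^-]$ on $\lie_1$. This is $-\frac12$ times the Killing product of $u^+$ and $u^-$. So the kernel of $\Omega$ is exactly $S$. Then $\Omega^2\wedge\omega^{n-1}$ is an exact volume form on $M$, which is absurd.
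\end{proof}

\begin{fact}\label{alpha}
The function $\alpha$ vanishes somewhere.
\end{fact}

\begin{proof}
Suppose not. At each frame, $X_v$, $E$, $X_w$ span a copy of $\fsl_2(\C)$ in $\lie\otimes\C$, with neutral element $2E/\alpha$. The space $\lie_1\otimes\C$ is annihilated by $\ad X_v$, so it is spanned by highest weight vectors. By \eqref{E} and its symmetric formula, the numbers
$$m=-2\la a,b'\ra/\alpha,\qquad m'=-2\la a',b\ra/\alpha$$
are non-negative integers.

If $m=0$, some vector $X_{\bar v}-cX_v$ spans a trivial module, and then $[X_{\bar v},X_w]=cE$. The horizontal part of this equality is $b-\overline{b'}=c(a-a')$. Comparing types gives $b'=0$, so $\alpha'=0$, a contradiction. Thus $m\geq1$, and likewise $m'\geq1$.

The vector $N=a/\alpha$ does not depend on the adapted frame. It is a vector field of type $(1,0)$ on $M$, and we compute its divergence. For $s\in S^{1,0}$, the equation $R(s,v)w=0$ and \eqref{codazzi} give $D_sa=\la s,b\ra a$. Bracketing the identity $[[X_v,X_w],X_v]=\alpha X_v$ with $X_s$, and using \eqref{sv}, gives $X_s\alpha=\la s,b+b'\ra\alpha$. Hence $D_sN=-\la s,b'\ra N$. The trace of $y\mapsto B_yN$ is $-\la N,b+b'\ra$. Since $\la a,b\ra=\alpha+2\la a',b\ra=(1-m')\alpha$, we obtain
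$${\rm div}\,N=-\frac{\la a,b+2b'\ra}{\alpha}=m+m'-1\geq1.$$
This is impossible on a compact manifold.
\end{proof}

\begin{corollary}
$\lie_0$ is central in $\lie$.
\end{corollary}

\begin{proof}
Let $\s$ be a graded Levi subalgebra of $\lie$. If $\dim\s_1=2$, then $\s=\lie$, contrary to Fact \ref{not.ss}. If $\dim\s_1=1$, then $\lie$ projects onto $\s=\fsl_2(\R)$. A non-zero real linear form on $\lie_1$ cannot vanish on $X_v$, since $X_v$ and its conjugate span $\lie_1\otimes\C$. The same holds for $X_w$. So $[[X_v,X_w],X_v]$ has non-zero projection at every frame, contrary to Fact \ref{alpha}.

Thus $\lie+\R A_p$ is solvable. Its derived algebra contains $\lie$, so $\lie$ is nilpotent, and $\alpha=0$. By Engel's theorem, $\lie_0$ acts on the plane $\lie_1$ by multiples of one nilpotent operator $u\mapsto\ell(u)e$. For $u,u'\in\lie_1$ and $z\in\lie_{-1}$, the bracket $[[u,z],u']$ is symmetric in $u,u'$. So it equals $\ell(u)\ell(u')\ell'(z)e$ for a real linear form $\ell'$. Since $\alpha=0$, we have $\ell'(X_w)=0$, and hence $\ell'=0$. Thus $\lie_0$ centralizes $\lie_1$, and similarly $\lie_{-1}$.
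\end{proof}

\subsection{The model}\label{model}
Put $V^\pm=\lie_{\pm1}$. By Corollary \ref{product}, the map $(v,y)\mapsto\exp(v)y$ identifies $V\times F$ with $\tilde M$. So $F$ is simply connected; it is also complete and K\"ahler. Evaluation of Killing fields at $y\in F$ identifies $V$ with $\xi^+\oplus\xi^-$. Let $j_y$ and $\mu_y$ be the structures induced on $V$ by $J$ and $\omega$.

Our Killing fields are holomorphic. So the evaluation $V\otimes\C\to T^{1,0}\tilde M|_F$ is holomorphic and of constant rank. Its kernel is the $(-i)$-eigenspace of $j$, which gives condition (1) of \S\ref{ex.KC}. The fields are also symplectic, so $[u,u']\in\lie_0$ acts as the Hamiltonian field of $\omega(u,u')$. On $F$ this is $Z_{u,u'}$. It preserves $j$ and $\mu$ because $\lie_0$ is central, which gives condition (2).

Hence $\tilde M$ is the Kuga-Calabi space of these data. An element of $\G$ is the product of an element of $L$ and an element preserving $F$. The latter normalizes $V^+$ and $V^-$. So all the elements of $\G$ are affine. $\Box$

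\subsubsection*{The converse}
It remains to justify the claims of \S\ref{ex.KC} for arbitrary data. The action of $-v$ maps a tangent vector $(u,s)$ at $(v,y)$ to $(u,s-\frac12Z_{v,u})$ at $(0,y)$. The fields of $\mathfrak z$ are mutually $\omega_F$-orthogonal, since they preserve $\mu$. Formula \eqref{KC} follows, and $\omega$ is closed.

The bundle $T^{0,1}$ is spanned by $T^{0,1}F$ and the fields $\tilde u=(u_y,\frac12Z_{v,u_y})$, where $u_y$ is a local holomorphic section of the $(-i)$-eigenspace of $j$. By invariance, it suffices to compute brackets at $v=0$. There the bracket of $\tilde u$ with a section of $T^{0,1}F$ vanishes, and $[\tilde u,\tilde u']=Z_{u_y,u'_y}$. Applying $\bar\partial$ to the identity $\mu_y(u_y,u'_y)=0$ shows that $(d\mu)(u_y,u_y')$ has type $(1,0)$. So $Z_{u_y,u'_y}$ has type $(0,1)$ at $y$, and $J$ is integrable.

\section{Proof of Theorem \ref{groups}}\label{proof3}

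Assume that $G$ is not amenable.

\begin{fact}\label{amenable}
No closed subgroup $G'$ of finite index in $G$ preserves a continuous field of lightlike lines on a non-empty open set.
\end{fact}

\begin{proof}
Such a field reduces the frame bundle over the open set to a parabolic subgroup $\mathcal B$ of $\U(1,n)$, which is amenable. Trivialize the reduction by a bounded measurable section. The group $G'$ preserves the product of the volume and the left Haar measure of $\mathcal B$. Almost invariant vectors of $L^2(\mathcal B)$ give almost invariant vectors for $G'$ in the $L^2$ space of the reduction. The action is free and proper, so this space is a multiple of the regular representation. Hence $G'$ is amenable, and so is $G$.
\end{proof}

\subsection{Fields of least energy}
The energy $\int_M|\beta^\xi|^2$ is $G$-invariant. If $\xi_k\to\xi$ in $\Lambda_G$, then $\beta^{\xi_k}\to\beta^\xi$ weakly. So the energy is lower semi-continuous, and its minimizers form a non-empty compact invariant set $\Lambda\subset\Lambda_G$. On $\Lambda$ the $L^2$ norm is constant, so weak convergence is strong. Thus {\it all the elements of $\Lambda$ are tame}, and \S\ref{pairs} applies to any two of them. By Fact \ref{amenable}, $\Lambda$ has at least two elements.

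\begin{fact}\label{parallel}
Let $\xi,\zeta,\eta\in\Lambda$, and let $B$ and $B'$ be the tensors attached to the pairs $(\xi,\eta)$ and $(\zeta,\eta)$. On the open set $W$ where both are defined, $B_v=B'_v$ for all $v\in\eta$.
\end{fact}

\begin{proof}
The set $W$ is a union of leaves of $\eta$. We use the connection $D$ of the pair $(\xi^+,\xi^-)=(\xi,\eta)$. Its torsion and curvature vanish along these leaves, since they have weight zero. The leaves are complete, by Proposition \ref{complete}.

We claim that a smooth tensor $\vartheta$ of pure weight on $W$, which is affine along the leaves, is parallel along them. Let $\gamma=D\vartheta|_\eta$. The set $\{\gamma\neq0\}$ is an open union of leaves. On it, consider the vector field $\gamma^*\vartheta/|\gamma|^2\in\eta$. The adjoint and the Hilbert-Schmidt norm are computed in any adapted frame, and the result does not depend on the frame. This field is affine along the leaves, hence complete. Its divergence is $\tr(\gamma^*\gamma)/|\gamma|^2=1$, because $\T^D(v,\cdot)$ has weight $-1$, hence zero trace, for $v\in\eta$. Since the volume is finite, $\{\gamma\neq0\}$ is empty. This proves the claim.

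Both $B_v$ and $B_v'$ belong to the Heisenberg algebra of skew-Hermitian operators of weights $-1$ and $-2$. Its group acts simply transitively on the lightlike lines other than $\eta$. Write $\zeta=\exp(\vartheta_1+\vartheta_2)\xi$, where $\vartheta_i$ has weight $-i$.

Along the geodesic with velocity $v\in\eta$, the operators $B_v$ and $B_v'$ are $\nabla$-parallel, since $DB$ has weight zero. So in a $\nabla$-parallel frame,
\begin{equation}\label{transport}
\xi(t)=e^{tB_v}\xi(0),\qquad\zeta(t)=e^{tB'_v}\zeta(0).
\end{equation}
In a $D$-parallel frame this reads $e^{(\vartheta_1+\vartheta_2)(t)}=e^{-tB_v}e^{tB_v'}e^{(\vartheta_1+\vartheta_2)(0)}$. Hence $\vartheta_1$ is affine, and its derivative is the weight $-1$ part of $B'_v-B_v$. By the claim, this part vanishes. Then $B_v'-B_v$ is central, and $\vartheta_2$ is affine with derivative $B_v'-B_v$. We apply the claim once more.
\end{proof}

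Let $U$ be a component of $\{\xi\neq\eta\}$, where $\xi,\eta\in\Lambda$. Suppose that $\zeta\in\Lambda$ equals $\xi$ at a point of $U$. The equality persists along geodesics orthogonal to $\xi$, by \eqref{geod}. It persists along geodesics tangent to $\eta$, by Fact \ref{parallel} and \eqref{transport}. So it holds on an open and closed subset of $U$, that is, on all of $U$.

Applying this to other pairs, we see that any two elements of $\Lambda$ are either equal on $U$ or everywhere distinct on $U$. In particular, two such components $U$, attached to any pairs, are equal or disjoint. As the volume is finite, the stabilizer $G'$ of $U$ is an open subgroup of finite index.

Let $\Lambda'$ be the compact set of restrictions to $U$ of the elements of $\Lambda$. Evaluation at any point of $U$ is injective on $\Lambda'$. By Fact \ref{amenable}, $G'$ has no finite orbit in $\Lambda'$. In particular $\Lambda'$ is infinite.

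\subsection{Convergence dynamics}

\begin{fact}\label{convergence}
Let $f_k\to\infty$ in $G'$, with $\sigma_{f_k}\to\xi$ and $\sigma_{f_k^{-1}}\to\eta$. Then $\xi|_U$ and $\eta|_U$ belong to $\Lambda'$, and $f_k\to\xi|_U$ uniformly on compact subsets of $\Lambda'\setminus\{\eta|_U\}$.
\end{fact}

\begin{proof}
It is enough to prove this for a subsequence of any given subsequence. Since $f_k$ preserves the finite volume of $U$, almost every $x\in U$ has the property that $f_k^{-1}x$ converges, along a subsequence, to some $x'\in U$. Along that subsequence, the Cartan decomposition of $\U(1,n)$ shows that $(f_k\zeta)(x)\to\xi(x)$, locally uniformly on $\{\zeta\in\Lambda':\zeta(x')\neq\eta(x')\}$.

Use one such $x$. After extraction, $f_k$ converges to a constant $\xi'\in\Lambda'$, locally uniformly outside at most one point. Applying the same remark to the extracted sequence gives $\xi=\xi'$ almost everywhere, hence on $U$. Symmetrically $\eta|_U\in\Lambda'$, and so the exceptional point is $\eta|_U$.
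\end{proof}

Take such a sequence. Multiplying it on the left by a fixed element, we may assume that $\xi|_U\neq\eta|_U$. Choose disjoint closed neighborhoods $O^+$ and $O^-$ of these two points, whose union is not all of $\Lambda'$. For large $k$, the positive powers of $f=f_k$ map $\Lambda'\setminus O^-$ into $O^+$, and its negative powers map $\Lambda'\setminus O^+$ into $O^-$.

So the positive powers of $f$ do not accumulate on the identity, and $\la f\ra$ is not relatively compact. By Fact \ref{convergence}, $\Lambda_{\la f\ra}$ contains fields $\xi^\pm$ with $\xi^\pm|_U\in O^\pm$. Thus $f$ is hyperbolic, and it has positive entropy by \S\ref{proof1}.

\subsection{End}
By \S\ref{proof1}, $\xi^+$ and $\xi^-$ are distinct everywhere on $M$. They coincide on $\overline U$ with two elements of $\Lambda$, and $U$ is a component of the set where these two differ. So $U=\overline U=M$. Hence $G'=G$ and $\Lambda'=\Lambda$.

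Call $x,y\in M$ equivalent if some unitary map $T_xM\to T_yM$ sends $\zeta(x)$ to $\zeta(y)$ for all $\zeta\in\Lambda$. Let $\mathcal V_x$ be the span of the lines $\zeta(x)$. It has signature $(1,k)$, with $1\leq k\leq n$. The class of $x$ contains $\exp_x(\mathcal V_x^\perp)$, by \eqref{geod}. It is a union of leaves of each of the smooth fields $\eta\in\Lambda$, by Fact \ref{parallel} and \eqref{transport}. So the classes are open, and there is only one.

It follows that each $f\in G$ acts on $\Lambda\subset\PP(\mathcal V_x)$ as an element $\rho(f)$ of $\PU(\mathcal V_x)$. This element is unique. Indeed, if a unitary map has eigenvalues $c_i$ on at least three distinct lightlike lines, then $c_i\bar c_j=1$ for $i\neq j$, and so all the $c_i$ are equal. Thus $\rho$ is a homomorphism. It is continuous, since $\PU(1,k)$ acts properly on triples of distinct lightlike lines. It is proper, since by Fact \ref{convergence} no divergent sequence of $G$ can converge to a homeomorphism of $\Lambda$. This proves Theorem \ref{groups}. $\Box$

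\begin{thebibliography}{99}

\bibitem{AS} S. Adams and G. Stuck, The isometry group of a compact Lorentz manifold, I, II. Invent. Math. 129 (1997), 239--261, 263--287.

\bibitem{BGZ} O. Baues, W. Globke and A. Zeghib, Rigidity of pseudo-Hermitian homogeneous spaces of finite volume. arXiv:2006.05780.

\bibitem{BZ} A. Ben Ahmed and A. Zeghib, On homogeneous Hermite-Lorentz spaces. arXiv:1106.4145.

\bibitem{BL} Y. Benoist and F. Labourie, Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables. Invent. Math. 111 (1993), 285--308.

\bibitem{BX} C. Butler and D. Xu, Uniformly quasiconformal partially hyperbolic systems. arXiv:1601.07485.

\bibitem{Cal} E. Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes. Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem{Car} Y. Carri\`ere, Autour de la conjecture de L. Markus sur les vari\'et\'es affines. Invent. Math. 95 (1989), 615--628.

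\bibitem{DA} G. D'Ambra, Isometry groups of Lorentz manifolds. Invent. Math. 92 (1988), 555--565.

\bibitem{DG} G. D'Ambra and M. Gromov, Lectures on transformation groups: geometry and dynamics. Surveys in Differential Geometry (1991), 19--111.

\bibitem{Fr1} C. Frances, Lorentz dynamics on closed 3-manifolds. Ann. H. Lebesgue 3 (2020), 407--471.

\bibitem{Fr2} C. Frances, Isometry group of Lorentz manifolds: a coarse perspective. arXiv:2102.09213.

\bibitem{GS} T. Gelander and R. Slutsky, On the minimal size of a generating set of lattices in Lie groups. J. Lie Theory 30 (2020), 33--40.

\bibitem{Geng} A. Geng, When are radicals of Lie groups lattice-hereditary? New York J. Math. 21 (2015), 321--331.

\bibitem{Gh} \'E. Ghys, Holomorphic Anosov systems. Invent. Math. 119 (1995), 585--614.

\bibitem{KGZ} F. Kadi, M. Guediri and A. Zeghib, On homogeneous Hermite-Lorentz spaces of low dimension. arXiv:2203.13772.

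\bibitem{Kob} S. Kobayashi, Transformation groups in differential geometry. Springer, 1972.

\bibitem{Kuga} M. Kuga, Fiber varieties over a symmetric space whose fibers are abelian varieties. Lecture notes, University of Chicago, 1964.

\bibitem{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan, The word and Riemannian metrics on lattices of semisimple groups. Publ. Math. IH\'ES 91 (2000), 5--53.

\bibitem{Mos} G. D. Mostow, Fully reducible subgroups of algebraic groups. Amer. J. Math. 78 (1956), 200--221.

\bibitem{Sch} S. Schreiber, On growth rates of subadditive functions for semiflows. J. Differential Equations 148 (1998), 334--350.

\bibitem{Sus} H. Sussmann, Orbits of families of vector fields and integrability of distributions. Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem{XZ} D. Xu and J. Zhang, On holomorphic partially hyperbolic systems. arXiv:2401.04310.

\bibitem{Ze1} A. Zeghib, The identity component of the isometry group of a compact Lorentz manifold. Duke Math. J. 92 (1998), 321--333.

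\bibitem{Ze2} A. Zeghib, Isometry groups and geodesic foliations of Lorentz manifolds, Part I: Foundations of Lorentz dynamics. Geom. Funct. Anal. 9 (1999), 775--822.

\end{thebibliography}
\end{document}
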